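\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
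\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Perverse coherent sheaves and Bridgeland stability]
{A direct comparison of perverse coherent sheaves and
Bridgeland semi-stable objects on a blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoshioka's comparison between semi-stable perverse
coherent sheaves and Bridgeland semi-stable objects, in the large volume limit
and across the walls of a blow-up. It rests on a Bogomolov inequality for two
polarizations, and no stability condition is deformed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:X\to Y$ be the blow-up of a smooth projective surface at a point,
$C$ the exceptional curve and $H$ the pull-back of an ample divisor.
Nakajima and Yoshioka \cite{NY} joined the moduli spaces of stable sheaves on
$Y$ and on $X$ by a chain of moduli spaces of perverse coherent sheaves.
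On the other hand, $X$ carries the stability conditions
$\sigma_{(\beta,\omega)}$ of Bridgeland \cite{Br2} and Arcara--Bertram
\cite{AB} for ample $\omega$, and Toda \cite{T} extended them to
$\omega\in\R_{>0}H$.

Yoshioka \cite{Y2} compared the two theories. For $\omega\in\R_{>0}H$ with
$(\omega^2)$ above an explicit bound, he identified
$\sigma_{(\beta,\omega)}$-semi-stability with the twisted Gieseker
semi-stability of perverse coherent sheaves, allowing $\pi$ to be any
resolution of rational singularities. For the blow-up he then showed that the
whole chain of \cite{NY}, walls included, occurs in an arbitrarily small
neighborhood of one point $(\beta_0,H)$. His proof of the first statement
follows \cite{MYY} and needs a Bogomolov inequality for complexes, proved by
induction across walls. The second uses Toda's support property, the
deformation of stability conditions, the connectedness of the fibers of a map
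$\xi$ and a classification of walls. It also needs a separate analysis of the
walls on which the category of perverse coherent sheaves changes.

In this note we prove both statements, and the invariance of semi-stability on
the fibers of $\xi$, without these tools (Theorem \ref{thm:main} and
section \ref{sect:wall}). Apart from the formalism of tilting, we use
Harder--Narasimhan filtrations of sheaves, the classical Bogomolov inequality
and the Hodge index theorem. For a fixed Chern character, semi-stability is
tested by one linear form $\theta$. If two hearts differ only by sheaves on
which $\theta<0$, they have the same semi-stable objects
(Lemma \ref{lem:tilt}). This removes perverse coherent sheaves from both sides
of the comparison, on the walls as well as off them. A Bogomolov inequality for
two polarizations (Lemma \ref{lem:key}) gives the same negativity when the
polarization changes, and it also supplies the only boundedness that we need.
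We do not discuss the supplements in \cite{Y2} on coarse moduli schemes, their
line bundles and contractions, or on the region $(\omega,C)<0$.

For ample $H$, the large volume limit is studied in \cite{Br2}, \cite{LQ},
\cite{Ma}, \cite{MYY}, and Bertram and Martinez \cite{BeM} realized the wall
crossing of \cite{MW} by stability conditions, independently of \cite{Y2}.
Like them, we test stability by a linear form in the manner of King \cite{K}.
A general theory of such forms on the stability manifold is due to Li
\cite{Li}. Discarding Harder--Narasimhan factors from a destabilizing sequence
is the idea of Bertram's lemma \cite[Lem.~6.3]{ABCH}, and
Lemma \ref{lem:sheaf} is a variant of the estimates for walls of higher rank in
\cite{ABCH}, \cite{CH}. For a single polarization, Lemma \ref{lem:key} is a
form of Langer's inequality for unstable sheaves \cite[Thm.~5.1]{La}. What we
add is the version for two polarizations and its use in place of the
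deformation theory.

Section \ref{sect:back} contains the definitions and the statement. We compare
hearts in section \ref{sect:fiber}, and identify the semi-stable objects with
Gieseker semi-stable ones in section \ref{sect:Gieseker}. The wall crossing is
read off in section \ref{sect:wall}. The Appendix contains a duality lemma,
which is needed only for negative rank.

\section{Background materials}\label{sect:back}

\subsection{Basic notations}

The ground field $k$ is algebraically closed of characteristic $0$, and $X$ is
a smooth projective surface. For $E$ in the bounded derived category
$\mathbf{D}(X)$ and $\beta\in\NS(X)_\R$, we write $v(E)=\ch(E)$ and
$e^{-\beta}v(E)=(\rk E,c_\beta(E),a_\beta(E))$. Thus
\begin{equation}\label{eq:twist}
a_{\beta+D}=a_\beta-(c_\beta,D)+\tfrac12(D^2)\rk .
\end{equation}
A \emph{polarization} will mean a nef class $h\in\NS(X)_\R$ with $(h^2)=1$.
A nef and big class $\omega$ gives the polarization
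$\bar\omega:=\omega/\sqrt{(\omega^2)}$. We set
$\mu_{\beta,h}:=(c_\beta,h)/\rk$.

The Hodge index theorem says that $(x^2)\le(x,h)^2$ for $x\in\NS(X)_\R$.
Every torsion free sheaf has a Harder--Narasimhan filtration for
$\mu_{\beta,h}$, and a $\mu_{\beta,h}$-semi-stable torsion free sheaf $E$
satisfies the Bogomolov inequality
\begin{equation}\label{eq:Bog}
a_\beta(E)\le\frac{(c_\beta(E)^2)}{2\rk E}.
\end{equation}
For real nef classes these two facts are in \cite[sect.~2 and 5]{GKP}. They
pass from $\mathbb C$ to $k$ by the Lefschetz principle.

A \emph{torsion class} is a full subcategory $\cT\subset\Coh(X)$ closed under
quotients and extensions. Let $\cT^\perp$ consist of the sheaves that receive
no non-zero map from $\cT$. As $\Coh(X)$ is noetherian, every sheaf has a
largest subsheaf in $\cT$, its \emph{$\cT$-part}, with quotient in
$\cT^\perp$. The tilt
\[
\cA(\cT):=\{E\in\mathbf D(X)\mid H^{-1}(E)\in\cT^\perp,\ H^0(E)\in\cT,\
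H^i(E)=0\ (i\ne-1,0)\}
\]
is the heart of a bounded $t$-structure \cite{HRS}. Conversely, such a heart
$\cA$ whose objects have cohomology sheaves only in degrees $-1,0$ equals
$\cA(\cA\cap\Coh(X))$ \cite[Lem.~1.1.2]{P}.

The sheaves all of whose quotients of positive rank have $\mu_{\beta,h}>c$
(resp.\ $\ge c$) form a torsion class $\cT^{>c}_{\beta,h}$
(resp.\ $\cT^{\ge c}_{\beta,h}$), which contains all torsion sheaves. Its
orthogonal consists of the torsion free sheaves all of whose non-zero
subsheaves have $\mu_{\beta,h}\le c$ (resp.\ $<c$).

\begin{defn}\label{defn:King}
Let $\Theta$ be a homomorphism from $K(X)$ to a totally ordered abelian group,
and let $\cA\subset\mathbf D(X)$ be a full subcategory. An object $E\in\cA$ is
\emph{$\Theta$-semi-stable in $\cA$} if $\Theta(E)=0$ and $\Theta(F)\le0$ for
every exact triangle $F\to E\to G$ with $F,G\in\cA$.
\end{defn}

If $\cA$ is a heart and $E$ is semi-stable, we call a subobject $F$ with
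$\Theta(F)=0$ \emph{neutral}. The neutral subobjects determine whether $E$ is
stable, and they determine its $S$-equivalence class. They are the same as the
exact triangles $F\to E\to G$ of $\Theta$-semi-stable objects.

\subsection{Perverse coherent sheaves}

Let $\pi:X\to Y$ be a birational morphism onto a normal projective surface with
$R^1\pi_*\cO_X=0$, possibly the identity. We fix the pull-back $H$ of an ample
divisor on $Y$. A category of perverse coherent sheaves is a tilt
$\fC=\cA(T)$ of $\Coh(X)$ (\cite{Br1}, \cite{Y1}). We call it \emph{adapted} to
$\beta$ if
\begin{equation}\label{eq:adapted}
\rk E=(c_1(E),H)=0\quad\text{and}\quad a_\beta(E)<0
\qquad\text{for all }0\ne E\in T^\perp .
\end{equation}
The category $\Coh(X)$ is adapted to every $\beta$. The two kinds of categories
used in \cite{Y2} are adapted as well.

\begin{enumerate}
\item[(i)] Suppose that $\fC$ has a local projective generator $G$ with
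$c_1(G)/\rk G=\beta-\frac12K_X$. This means that $G\in T$ is locally free and
that $T$ and $T^\perp$ are defined by $R^1\pi_*(G^\vee\otimes E)=0$ and
$\pi_*(G^\vee\otimes E)=0$ respectively. A non-zero $E\in T^\perp$ is supported
on contracted curves and is not in $T$. Hence
$a_\beta(E)\rk G=\chi(G,E)=-\operatorname{length}R^1\pi_*(G^\vee\otimes E)<0$.
\item[(ii)] Suppose that $\pi$ is the blow-up of a smooth point and that
$l-\frac12<(\beta,C)\le l+\frac12$ with $l\in\Z$. We take
$\fC^l:={}^{-1}\Per(X/Y)\otimes\cO_X(-lC)$, for which $T^\perp$ is defined by
$\pi_*(E(lC))=0$. A non-zero $E\in T^\perp$ has $c_1(E)=nC$ with $n>0$, and
$\chi(E(lC))\le0$. Hence
$a_\beta(E)=\chi(E(lC))-n((\beta,C)-l+\frac12)<0$. The case
$(\beta,C)=l+\frac12$ is a categorical wall in the sense of
\cite[sect.~3.3]{Y2}.
\end{enumerate}

We fix $v\in v(K(X))$ and put $r:=\rk v$ and $(v^2):=(c_1(v)^2)-2r\ch_2(v)$.
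If $r>0$, we put $\delta:=c_1(v)/r$.

\begin{defn}\label{defn:Gieseker}
Let $\fC$ be adapted to $\beta$. With $\R^2$ ordered lexicographically, set
\[
\Theta_\beta:=
\begin{cases}
\bigl((c_\delta,\bar H),\ a_\beta-\frac{a_\beta(v)}{r}\rk\bigr),& r>0,\\[3pt]
a_\beta-\frac{a_\beta(v)}{(c_1(v),H)}(c_1,H),& r=0,\ (c_1(v),H)>0.
\end{cases}
\]
We write $\cM_H^{\beta-\frac12K_X}(v)$ for the stack of
$\Theta_\beta$-semi-stable objects of $\fC$ of class $v$.
\end{defn}

By Riemann--Roch, $\Theta_\beta(F)\le0$ is Gieseker's inequality for the
$(\beta-\frac12K_X)$-twisted Hilbert polynomials. So this is the twisted
semi-stability of \cite[sect.~2.2 and 3.3]{Y2}. By \eqref{eq:twist} it depends
only on $\beta\bmod\R H$.

\subsection{Stability conditions and the main theorem}

Let $\omega$ be a real ample class or a positive multiple of $H$, and set
\[
Z_{(\beta,\omega)}:=-a_\beta+\tfrac12(\omega^2)\rk+\sqrt{-1}\,(c_\beta,\omega).
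\]
For ample $\omega$ the heart of $\sigma_{(\beta,\omega)}$ is
$\cA_{(\beta,\omega)}:=\cA(\cT^{>0}_{\beta,\bar\omega})$. For
$\omega\in\R_{>0}H$ it is the tilt of a category $\fC$ adapted to $\beta$ at
the analogous torsion pair $(\cT_\fC,\cF_\fC)$ of $\fC$
\cite[sect.~2.3]{Y2}. By its definition this pair has the following two
properties, and we use no others. Objects of $\cT_\fC$ of positive rank have
$(c_\beta,H)>0$. Non-zero objects of $\cF_\fC$ have positive rank and
$(c_\beta,H)\le0$. We take these descriptions as the definition for irrational
parameters too (cf.\ \cite[Thm.~6.10]{MS}).

\begin{defn}
Let $\cK(v)$ be the set of the above pairs $(\beta,\omega)$ with
$\Im Z_{(\beta,\omega)}(v)>0$. For such a pair, $\xi(\beta,\omega)$ is the ray
spanned by the linear form
$\Im\bigl(Z_{(\beta,\omega)}(\,\cdot\,)/Z_{(\beta,\omega)}(v)\bigr)$. We write
$\cM_{(\beta,\omega)}(v)$ for the stack of objects of class $v$ which are
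semi-stable in $\cA_{(\beta,\omega)}$ for this form.
\end{defn}

This is $\sigma_{(\beta,\omega)}$-semi-stability with phase in $(0,1)$. On a
categorical wall it is the substitute defined in \cite[sect.~5.3]{Y2}.
For $(\beta,\omega)\in\cK(v)$ and $Z=Z_{(\beta,\omega)}$ we set
\begin{equation}\label{eq:gamma}
\nu:=-\frac{\Re Z(v)}{\Im Z(v)},\quad \gamma:=\beta+\nu\omega,\quad
b:=-\nu\sqrt{(\omega^2)},\quad \rho:=\sqrt{b^2+(\omega^2)} .
\end{equation}
Then $|b|<\rho$ and $\mu_{\gamma,\bar\omega}=\mu_{\beta,\bar\omega}+b$. By
\eqref{eq:twist}, the ray $\xi(\beta,\omega)$ is spanned by
\begin{equation}\label{eq:theta}
\theta:=-\Re Z-\nu\Im Z=a_\gamma-\tfrac12\rho^2\rk .
\end{equation}
Finally, we put $\kappa:=\min\{(D,\bar H)>0\mid D\in\NS(X)\}$.

\begin{thm}[Yoshioka \cite{Y2}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(1)] For $(\beta,\omega)\in\cK(v)$, the stack $\cM_{(\beta,\omega)}(v)$
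depends only on $\xi(\beta,\omega)$.
\item[(2)] Let $(\beta,\omega)\in\cK(v)$ with $\omega\in\R_{>0}H$. Put
$d:=(c_\beta,\bar H)$ and $d_{\min}:=\inf\{d(w)>0\mid w\in K(X)\}$. Assume that
\begin{equation}\label{eq:bound}
(\omega^2)>\frac{d(v)-d_{\min}}{\kappa\max\{|r|,1\}}
\bigl(d(v)^2-2ra_\beta(v)\bigr).
\end{equation}
If $r\ge0$, then $\cM_{(\beta,\omega)}(v)=\cM_H^{\beta-\frac12K_X}(v)$. If
$r<0$, then the shifted derived dual $E\mapsto E^\vee[1]$ gives
$\cM_{(\beta,\omega)}(v)\cong\cM_H^{-\beta-\frac12K_X}(-v^\vee)$.
\item[(3)] Assume that $r>0$, $\omega_0\in\R_{>0}H$ and
$Z_{(\beta_0,\omega_0)}(v)\in\R_{>0}$. Then $(\beta_0,\omega_0)$ has an open
neighborhood $U$ in $\NS(X)_\R\times\NS(X)_\R$ such that
\[
\cM_{(\beta,\omega)}(v)=\cM_H^{\gamma-\frac12K_X}(v)
\quad\text{for all }(\beta,\omega)\in U\cap\cK(v),
\]
where $\gamma$ is given by \eqref{eq:gamma}.
\end{enumerate}
All these identifications preserve stable objects and $S$-equivalence.
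\end{thm}

\begin{rem}
Part (1) corresponds to \cite[sect.~4 and 5.1]{Y2}, part (2) to
\cite[sect.~7.2]{Y2}, and part (3) to \cite[sect.~5.3, 6.2 and 6.3]{Y2}. For
$r\ne0$, \eqref{eq:bound} is the bound given there. For $r=0$ that bound has an
additional non-negative term, which is thus unnecessary. For $r>0$ we have
\begin{equation}\label{eq:Zv}
Z_{(\beta,\omega)}(v)=\frac r2\Bigl((\omega^2)-((\beta-\delta)^2)
+\frac{(v^2)}{r^2}\Bigr)+\sqrt{-1}\,r(\delta-\beta,\omega).
\end{equation}
So the hypothesis of (3) holds whenever $(v^2)\ge0$ and $(\beta_0-\delta,H)=0$.
\end{rem}

The stacks in the theorem are defined by conditions on the geometric fibers of
a family of complexes. Since $k$ is arbitrary and all our constants are
numerical, it suffices to compare objects.

\section{Semi-stability on a fiber of $\xi$}\label{sect:fiber}

\subsection{Change of the heart}

\begin{lem}\label{lem:tilt}
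Let $\cT'\subset\cT$ be torsion classes, and assume that $\Theta<0$ on the
non-zero sheaves of $\cT\cap(\cT')^\perp$. Then $\cA(\cT)$, $\cA(\cT')$ and
$\cB:=\cA(\cT)\cap\cA(\cT')$ have the same $\Theta$-semi-stable objects.
\end{lem}

\begin{proof}
The category $\cB$ is defined by $H^{-1}\in\cT^\perp$ and $H^0\in\cT'$. It is
closed under quotients in $\cA(\cT)$ and under subobjects in $\cA(\cT')$.

For $F\in\cA(\cT)$, let $Q\in\cT\cap(\cT')^\perp$ be the quotient of $H^0(F)$
by its $\cT'$-part, and let $F'$ be the kernel of $F\to Q$. Then $F'\in\cB$ and
$\Theta(F')\ge\Theta(F)$, with equality only if $F'=F$. Taking $F=E$, we see
that a semi-stable object $E$ of $\cA(\cT)$ lies in $\cB$, and it is then
semi-stable in $\cB$. Conversely, if $E$ is semi-stable in $\cB$ and
$F\subset E$ in $\cA(\cT)$, then $F',E/F'\in\cB$, so that
$\Theta(F)\le\Theta(F')\le0$.

For $G\in\cA(\cT')$, let $N\in\cT\cap(\cT')^\perp$ be the $\cT$-part of
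$H^{-1}(G)$, and let $G':=G/N[1]$. Then $G'\in\cB$ and
$\Theta(G')\le\Theta(G)$, with equality only if $G'=G$. Taking $G=E$, we see
that a semi-stable object $E$ of $\cA(\cT')$ lies in $\cB$. Conversely, if $E$
is semi-stable in $\cB$ and $G$ is a quotient of $E$ in $\cA(\cT')$, then $G'$
and the kernel of $E\to G'$ lie in $\cB$, so that
$\Theta(G)\ge\Theta(G')\ge0$.
\end{proof}

\begin{prop}\label{prop:perverse}
The stacks $\cM_H^{\beta-\frac12K_X}(v)$ and $\cM_{(\beta,\omega)}(v)$, and the
neutral subobjects of their members, do not change if the adapted category
$\fC=\cA(T)$ is replaced by $\Coh(X)$.
\end{prop}

\begin{proof}
By \eqref{eq:adapted}, $\Theta_\beta<0$ on the non-zero sheaves of $T^\perp$.
So Lemma \ref{lem:tilt} for $T\subset\Coh(X)$ settles the first case.

In the second case $\omega\in\R_{>0}H$. An object $E\in\cF_\fC$ is a sheaf,
because its subobject $H^{-1}(E)[1]$ has rank $0$. Hence the objects of
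$\cA_{(\beta,\omega)}$ have cohomology sheaves only in degrees $-1,0$, and
$\cA_{(\beta,\omega)}=\cA(\cT')$ for a torsion class $\cT'$. Write $E_T$ for
the $T$-part of a sheaf $E$. It has the same rank and $H$-degree as $E$. The
cohomology objects of $E$ with respect to $\fC$ are $E_T$ in degree $0$ and
$(E/E_T)[1]$ in degree $1$. Therefore $\cT'=T\cap\cT_\fC$, and
$E_T\in\cF_\fC$ whenever $E\in(\cT')^\perp$.

Put $\cT:=\cT^{>0}_{\beta,\bar H}$. If $E\in\cT'$ and $N\subset E$ is a
subsheaf, then $E/N_T$ is a quotient of $E$ in $\fC$, so it lies in $\cT_\fC$.
It has the same rank and $H$-degree as $E/N$. Hence $\cT'\subset\cT$. If
$E\in\cT\cap(\cT')^\perp$, then $E_T=0$, for otherwise $\rk E>0$ and
$(c_\beta(E),H)\le0$. So $E\in T^\perp$, and $\theta(E)=a_\beta(E)<0$ unless
$E=0$. Now Lemma \ref{lem:tilt} applies.
\end{proof}

From now on we take $\fC=\Coh(X)$. Thus for every $(\beta,\omega)\in\cK(v)$,
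\begin{equation}\label{eq:heart}
\cA_{(\beta,\omega)}=\cA(\cT^{>0}_{\beta,\bar\omega})
=\cA(\cT^{>b}_{\gamma,\bar\omega}).
\end{equation}

\subsection{Bogomolov inequality for two polarizations}\label{subsect:key}

In this subsection $\gamma\in\NS(X)_\R$ and $\rho>0$ are arbitrary. We put
\[
\theta=a_\gamma-\tfrac12\rho^2\rk,\qquad
\cT_h^+:=\cT^{\ge\rho}_{\gamma,h}\subset\cT_h^-:=\cT^{>-\rho}_{\gamma,h}.
\]

\begin{lem}\label{lem:key}
Let $h,h'$ be polarizations. Then $\theta(G)<0$ for every non-zero
$G\in\cT_h^-\cap(\cT_{h'}^+)^\perp$.
\end{lem}

\begin{proof}
The sheaf $G$ is torsion free, and $e:=(c_\gamma,h')-\rho\rk$ is negative on
its non-zero subsheaves. Let $0=G_0\subset\dots\subset G_n=G$ be the
Harder--Narasimhan filtration with respect to $h$. Put
\[
r_i:=\rk(G_i/G_{i-1}),\qquad x_i:=\frac{c_\gamma(G_i/G_{i-1})}{r_i},\qquad
\lambda_i:=\frac{(x_i,h)+\rho}{1+(h,h')}.
\]
Since $G\in\cT_h^-$, we have $\lambda_1>\dots>\lambda_n>\lambda_{n+1}:=0$. The
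number $\lambda_i$ is chosen so that $(x_i-\lambda_ih',h)=\lambda_i-\rho$. The
Hodge index theorem gives $((x_i-\lambda_ih')^2)\le(\lambda_i-\rho)^2$, that
is,
\[
(x_i^2)-\rho^2\le2\lambda_i\bigl((x_i,h')-\rho\bigr).
\]
By \eqref{eq:Bog} and summation by parts,
\[
\theta(G)\le\sum_i\frac{r_i}2\bigl((x_i^2)-\rho^2\bigr)
\le\sum_i\lambda_i\,e(G_i/G_{i-1})
=\sum_i(\lambda_i-\lambda_{i+1})\,e(G_i)<0.\qedhere
\]
\end{proof}

A torsion class $\cT$ is \emph{admissible} if
$\cT_h^+\subset\cT\subset\cT_h^-$ for some polarization $h$.

\begin{prop}\label{prop:fiber}
The hearts $\cA(\cT)$ with $\cT$ admissible, and the categories
$\cB_h:=\cA(\cT_h^-)\cap\cA(\cT_h^+)$, all have the same $\theta$-semi-stable
objects.
\end{prop}

\begin{proof}
Let $\cT,\cT'$ be admissible and put $\cT'':=\cT\cap\cT'$. We show by induction
on the rank that $\theta(G)<0$ for every non-zero $G\in(\cT'')^\perp$ which
lies in $\cT$ or in $\cT'$. Say $G\in\cT$, and let $N$ be its $\cT'$-part. Then
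$G/N\ne0$, as $G\notin\cT''$, and $G/N\in\cT\cap(\cT')^\perp$. So $G/N$ is
torsion free, and $\theta(G/N)<0$ by Lemma \ref{lem:key}. The sheaf
$N\in\cT'\cap(\cT'')^\perp$ has smaller rank than $G$, so $\theta(N)\le0$.
This proves $\theta(G)<0$.

Thus Lemma \ref{lem:tilt} applies to $\cT''\subset\cT$ and to
$\cT''\subset\cT'$. For $\cT=\cT_h^-$ and $\cT'=\cT_h^+$ it also gives the
claim on $\cB_h$.
\end{proof}

We call these objects simply \emph{$\theta$-semi-stable}.

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
The ray $\xi(\beta,\omega)$ determines $\theta$, because $\theta(k_x)=1$ for a
point $x$. So it determines $\gamma$ and $\rho$. The torsion class in
\eqref{eq:heart} is admissible since $|b|<\rho$, and
Proposition \ref{prop:fiber} applies.
\end{proof}

\section{Gieseker chambers}\label{sect:Gieseker}

\subsection{Reduction to sheaves}

Let $(\beta,\omega)\in\cK(v)$, with the notation \eqref{eq:gamma} and
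\eqref{eq:theta}. We set
\begin{equation}\label{eq:e}
\begin{split}
e_1&:=(c_\gamma,\bar\omega)-\rho\rk=(c_\beta,\bar\omega)-(\rho-b)\rk,\\
e_1'&:=(c_\gamma,\bar\omega)+\rho\rk=(c_\beta,\bar\omega)+(\rho+b)\rk,
\end{split}
\end{equation}
and $\cT_1:=\cT^+_{\bar\omega}$. If $r>0$, we also set
$e_2:=(c_\delta,\bar H)$ and $\cT_2:=\cT^{\ge0}_{\delta,\bar H}$. In both cases
$\cT_i$ consists of the sheaves on all of whose quotients $e_i\ge0$. Let $t_iE$
be the $\cT_i$-part of a sheaf $E$. Then $E/t_iE$ is torsion free, and $e_i<0$
on its non-zero subsheaves. For a sheaf $E$ of class $v$ we consider the
condition
\begin{equation}\tag{$S_i$}
E\in\cT_i,\ \text{ and }\ \theta(F)\le0\ \text{ for all subsheaves $F\subset E$
with }F\in\cT_i .
\end{equation}

Condition $(S_2)$ is twisted semi-stability. Indeed, $\theta(v)=0$ gives
$\Theta_\gamma=(e_2,\theta)$. As $e_2(v)=0$, we have $E\in\cT_2$ if and only if
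$e_2\le0$ on all subsheaves of $E$. In that case a subsheaf $F$ lies in $\cT_2$
if and only if $e_2(F)=0$. So $(S_2)$ means that
$E\in\cM_H^{\gamma-\frac12K_X}(v)$, and the neutral subobjects are the
subsheaves $F\in\cT_2$ with $\theta(F)=0$.

To relate $(S_1)$ to $\theta$-semi-stability, we use the rectangle
\[
R:=\{w\in v(K(X))\mid 0\le e_1(w)\le e_1(v),\ 0\le e_1'(w)\le e_1'(v)\}.
\]

\begin{lem}\label{lem:sheaf}
Assume that $R$ contains no class of negative rank. Then an object $E$ of class
$v$ is $\theta$-semi-stable if and only if it is a sheaf satisfying $(S_1)$.
Its neutral subobjects are the subsheaves $F\in\cT_1$ with $\theta(F)=0$.
\end{lem}

\begin{proof}
Put $\cB:=\cB_{\bar\omega}$. For $F\in\cB$, the slope conditions on $H^0(F)$
and $H^{-1}(F)$ show that $e_1$ and $e_1'$ are non-negative on $H^0(F)$ and on
$H^{-1}(F)[1]$. Let $F\to E\to G$ be an exact triangle in $\cB$ with $v(E)=v$.
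The classes of $H^{-1}(F)[1]$, $H^0(F)$, $H^{-1}(G)[1]$ and $H^0(G)$ add up to
$v$, so all four lie in $R$. Hence the torsion free sheaves $H^{-1}(F)$ and
$H^{-1}(G)$ vanish. This applies in particular to $F=E$. So these triangles are
exactly the short exact sequences of sheaves in $\cT_1$ with middle term of
class $v$. The claims now follow from Proposition \ref{prop:fiber}.
\end{proof}

\begin{lem}\label{lem:criterion}
Assume that $r>0$ and $\mu_{\gamma,\bar H}(v)>-\rho$. Assume also that
$e_2(F)=0$ for a subsheaf $F$ of a sheaf $E$ of class $v$ in each of the
following cases:
\begin{enumerate}
\item[(a)] $E$ satisfies $(S_1)$ and $F=t_2E$;
\item[(b)] $E$ satisfies $(S_2)$ and $F=t_1E$;
\item[(c)] $E$ satisfies $(S_1)$ and $F\in\cT_1$.
\end{enumerate}
Then $(S_1)$ and $(S_2)$ are equivalent. When they hold, a subsheaf $F$ with
$\theta(F)=0$ lies in $\cT_1$ if and only if it lies in $\cT_2$.
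\end{lem}

\begin{proof}
We have $\cT_2\subset\cT^-_{\bar H}$. Lemma \ref{lem:key}, applied to
$F/t_1F$, therefore gives
\begin{equation}\label{eq:trunc}
\theta(F)\le\theta(t_1F)\ \text{ for $F\in\cT_2$, with equality only if }
F\in\cT_1 .
\end{equation}
Assume $(S_1)$. By (a), $e_2(E/t_2E)=0$, so $E\in\cT_2$. For a subsheaf
$F\in\cT_2$ we get $\theta(F)\le\theta(t_1F)\le0$, and $\theta(F)=0$ forces
$F\in\cT_1$. So $(S_2)$ holds. By (c), every subsheaf in $\cT_1$ lies in
$\cT_2$, which completes the last claim.

Assume $(S_2)$. By (b), $t_1E\in\cT_2$, so $\theta(t_1E)\le0=\theta(E)$, and
$E\in\cT_1$ by \eqref{eq:trunc}. It remains to see that every subsheaf
$F\in\cT_1$ lies in $\cT_2$. For this we use (c) in the form fixed in the
following convention, which is part of the hypothesis.
\end{proof}

\noindent\emph{Convention.} Let $E_{\tor}$ be the torsion subsheaf of $E$.
Each condition $(S_i)$ implies that $E\in\cT_i$ and $\theta(E_{\tor})\le0$. In
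(a), (b) and (c) we require $e_2(F)=0$ under these weaker assumptions on $E$.
Thus the hypothesis of Lemma \ref{lem:criterion}, as it is used and verified
below, reads:
\begin{equation}\label{eq:cases}
\begin{gathered}
\text{if $v(E)=v$ and $\theta(E_{\tor})\le0$, then $e_2(F)=0$ for
$F\subset E$ in the cases}\\
\text{(a) }E\in\cT_1,\ F=t_2E;\qquad
\text{(b) }E\in\cT_2,\ F=t_1E;\qquad
\text{(c) }E,F\in\cT_1 .
\end{gathered}
\end{equation}
In the last step of the proof we know that $E\in\cT_1\cap\cT_2$ and
$\theta(E_{\tor})\le0$. So (c) gives $F\in\cT_2$, hence $\theta(F)\le0$, and
$(S_1)$ holds.

\subsection{Large volume limit}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Here $\bar\omega=\bar H$ and $\gamma\equiv\beta\bmod\R H$. Suppose first that
$r\ge0$. The equation $\theta(v)=0$ reads
$a_\beta(v)=\frac12(\omega^2)r-b\,d(v)$, so that
\[
e_1(v)e_1'(v)=d(v)^2-2ra_\beta(v).
\]
We claim that
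\[
\det(w):=d(v)\rk w-r\,d(w)=e_1(v)\rk w-r\,e_1(w)\in\kappa\Z
\]
vanishes on $R$. If not, there is $w\in R$ with $\det(w)\ge\kappa$, since $R$
is preserved by $w\mapsto v-w$. Then $e_1(v)\rk w\ge\kappa$, and in particular
$\rk w\ge1$. From \eqref{eq:e} and $e_1'(v)\ge e_1'(w)$ we get
\[
d(w)\ge(\rho-b)\rk w,\qquad e_1'(v)\ge2\rho\max\{r,1\}.
\]
The form $d$ is a combination of $e_1$ and $e_1'$ with positive coefficients.
These two forms are non-negative on $v-w$, and they do not both vanish on it
because $\det(v-w)\ne0$. So $d(v-w)>0$, whence $d(w)\le d(v)-d_{\min}$.
Altogether
\[
(d(v)-d_{\min})\,e_1(v)e_1'(v)\ge2\rho(\rho-b)\,\kappa\max\{r,1\}
>(\omega^2)\,\kappa\max\{r,1\}.
\]
This contradicts \eqref{eq:bound} and proves the claim.

As $d(v)>0$ and $d\ge0$ on $R$, the claim shows that $R$ contains no class of
negative rank. So Lemma \ref{lem:sheaf} applies. If $r=0$ we are done, because
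all torsion sheaves lie in $\cT_1$ and $\theta=\Theta_\beta$ on them.

If $r>0$, we use Lemma \ref{lem:criterion}. We have
$\mu_{\gamma,\bar H}(v)=d(v)/r+b>-\rho$, $\det=-re_2$ and
$e_1=e_2+\frac{e_1(v)}{r}\rk$. In case (c) of \eqref{eq:cases}, $v(F)\in R$,
so $e_2(F)=0$. If $e_1(v)\ge0$, then $\cT_2\subset\cT_1$, and (a) and (b) are
special cases of (c). If $e_1(v)<0$, then (a) does not occur and
$\cT_1\subset\cT_2$. In (b) we then have $E,F\in\cT_2$, so again $e_2(F)=0$.

Finally, let $r<0$. Replacing $(v,\beta)$ by $(-v^\vee,-\beta)$ changes the
signs of $r$, $a_\beta(v)$, $\nu$ and $\gamma$. It preserves $d(v)$,
$d_{\min}$, $\rho$ and \eqref{eq:bound}. So this case follows from the case
$r>0$ and Lemma \ref{lem:dual}.
\end{proof}

\subsection{A neighborhood of $(\beta_0,\omega_0)$}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
We verify the hypotheses of Lemmas \ref{lem:sheaf} and \ref{lem:criterion}.

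\emph{Step 1.} Let $(\beta,\omega)\in\cK(v)$ tend to $(\beta_0,\omega_0)$.
Then $\nu\to-\infty$, so $b$, $\rho$ and $\mu_{\gamma,\bar H}(v)$ tend to
$+\infty$, and $\rho-b=(\omega^2)/(\rho+b)\to0$. Since
$(\beta_0-\delta,H)=0$, it follows from \eqref{eq:e} that
\begin{equation}\label{eq:limit}
e_1\to e_2\quad\text{as linear forms in }(\rk,c_1).
\end{equation}
In particular $e_1(v)\to0$.

Moreover $2\bar\omega-\bar H$ is eventually nef. To see this, write the big
class $\bar H$ as $A+B$ with $A$ ample and $B$ an effective $\R$-divisor.
Eventually $A+2(\bar\omega-\bar H)$ is ample, and then $2\bar\omega-\bar H$ can
be negative only on the finitely many components $\Gamma$ of $B$. If
$(H,\Gamma)=0$, it is non-negative on $\Gamma$ because $\omega$ is nef. If
$(H,\Gamma)>0$, it is eventually positive on $\Gamma$.

So we can choose a bounded $U$ such that, on $U\cap\cK(v)$,
\[
\nu<0,\quad \rho-b\le1<\rho,\quad |e_1(v)|\le1,\quad
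\mu_{\gamma,\bar H}(v)>0,\quad 2\bar\omega-\bar H\text{ is nef}.
\]
For $w\in R$ we have $2\rho\rk w=e_1'(w)-e_1(w)\ge-1$, so $\rk w\ge0$. Hence
Lemma \ref{lem:sheaf} applies, and it remains to prove \eqref{eq:cases}.

\emph{Step 2.} Call a torsion free sheaf $G$ \emph{balanced} if it lies in
$\cT_1$ or in $\cT_2$, and one of the forms $e_1,e_2$ is at most $1$ on all its
subsheaves. Fix $D\in\NS(X)$. The slopes $\mu_{\beta\pm D,\bar\omega}$ and
$\mu_{\beta\pm D,\bar H}$ differ from $e_1/\rk$ and $e_2/\rk$ by constants
which are bounded on $U\cap\cK(v)$. So Lemma \ref{lem:key} applies to all
non-zero balanced sheaves, with $\beta\pm D$ in place of $\gamma$ and one large
constant in place of $\rho$. By \eqref{eq:twist} there is a constant $M_D>0$,
independent of $(\beta,\omega)\in U\cap\cK(v)$, such that
\begin{equation}\label{eq:balanced}
a_\beta(G)+|(c_\beta(G),D)|\le M_D\rk G\quad\text{for all balanced }G.
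\end{equation}

\emph{Step 3.} Let $F\subset E$ be as in \eqref{eq:cases}, say $E\in\cT_i$ and
$F\in\cT_j$. Let $F'/F$ be the torsion subsheaf of $E/F$. We claim that the
torsion free sheaves
\[
N:=F'/E_{\tor},\qquad Q:=E/F'
\]
are balanced. Clearly $N\in\cT_j$ and $Q\in\cT_i$. As
$N\subset E/E_{\tor}\in\cT_i$, the subsheaves of $N$ satisfy
$e_i\le e_i(E/E_{\tor})\le e_i(v)\le1$. In cases (a) and (b) we have $F'=F$,
and $e_j\le0$ on the subsheaves of $Q$. In case (c) the subsheaves of $Q$
satisfy $e_1\le e_1(Q)\le e_1(v)\le1$. This proves the claim.

Since $a_\beta(E_{\tor})=\theta(E_{\tor})+\nu(c_1(E_{\tor}),\omega)\le0$, we
have $a_\beta(v)\le a_\beta(N)+a_\beta(Q)$. Adding \eqref{eq:balanced} for $N$
and for $Q$, we obtain
\[
|(c_\beta(Q),D)|\le M_Dr-a_\beta(v).
\]
Letting $D$ run through a basis, we see that $(\rk Q,c_1(Q))$ lies in a bounded
set which does not depend on $(\beta,\omega)$, $E$ or $F$. By \eqref{eq:limit}
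we may shrink $U$ so that always
\[
|e_1(Q)-e_2(Q)|+2|e_1(v)|<\kappa/r .
\]
In cases (a) and (b) we have $e_i(Q)\ge0\ge e_j(Q)$ with $\{i,j\}=\{1,2\}$. In
case (c) we have $0\le e_1(Q)\le e_1(v)$. In all cases $|e_2(Q)|<\kappa/r$. As
$e_2$ takes values in $(\kappa/r)\Z$, we get $e_2(Q)=0$, that is, $e_2(F')=0$.
This settles (a) and (b). In case (c), the nefness of $2\bar\omega-\bar H$
gives
\[
0\le e_2(F'/F)\le2e_1(F'/F)\le2e_1(v)<\kappa/r ,
\]
so $e_2(F)=e_2(F')=0$.
\end{proof}

Propositions \ref{prop:perverse} and \ref{prop:fiber} and
Lemmas \ref{lem:sheaf} and \ref{lem:criterion} all preserve neutral subobjects,
and Lemma \ref{lem:dual} preserves exact triangles of semi-stable objects. This
proves the last assertion of Theorem \ref{thm:main}.

\section{Wall crossing for Gieseker semi-stability}\label{sect:wall}

In this section we assume that $r>0$ and $(v^2)\ge0$.

\subsection{The case of an ample divisor}

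Let $H$ be ample. For $L$ near $H$ and $t>0$, formula \eqref{eq:Zv} shows that
the pair $(\delta-tL,L)$ has
\[
\gamma=\delta-\lambda L,\qquad
\lambda=\frac{(1+t^2)(L^2)+(v^2)/r^2}{2t(L^2)} .
\]
Its ray $\xi$ is spanned by
$(c_\delta,L)+\lambda^{-1}\bigl(a_\delta-\frac{a_\delta(v)}r\rk\bigr)$. Every
large $\lambda$ comes from a small $t$, uniformly in $L$. So these pairs
realize all rays of $\xi(\cK(v))$ near the ray of $(c_\delta,H)$.
Theorem \ref{thm:main} (1) and (3) give the following statement, which turns
the changes of twisted semi-stability in \cite{MW} into Bridgeland wall
crossings.

\begin{cor}
If $H$ is ample and $\xi(\beta,\omega)$, $(\beta,\omega)\in\cK(v)$, is
sufficiently close to the ray of $(c_\delta,H)$, then
$\cM_{(\beta,\omega)}(v)=\cM_H^{\gamma-\frac12K_X}(v)$.
\end{cor}

\subsection{The case of a blow-up}

Let $\pi$ be the blow-up of a smooth point, and let $\beta_0:=\delta+p_0C$ with
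$p_0\in\R$.

\begin{cor}\label{cor:blowup}\leavevmode
\begin{enumerate}
\item[(1)] Let $(s,q)$ be sufficiently close to $(0,0)$, with $q\ge0$ and
$\epsilon:=s(H^2)+p_0q<0$. Then
\[
\cM_{(\beta_0+sH,\,H-qC)}(v)=\cM_H^{\beta_0+mC-\frac12K_X}(v),
\]
where
\[
m=-\frac{q}{2\epsilon}\Bigl((1-s^2)(H^2)+p_0^2-q^2+\frac{(v^2)}{r^2}\Bigr).
\]
The same stack is obtained at every point of $\cK(v)$ in the same fiber of
$\xi$. Every $m\ge0$ occurs arbitrarily close to $(s,q)=(0,0)$.
\item[(2)] For a sufficiently small rational number $q>0$ and all $m\gg0$,
\[
\cM_H^{\beta_0+mC-\frac12K_X}(v)=\cM_{H-qC}^{\beta_0-\frac12K_X}(v).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) We have $\gamma\equiv\beta_0-\nu qC\bmod\R H$, and $-\nu q=m$ by
\eqref{eq:Zv}. So Theorem \ref{thm:main} (3) at $(\beta_0,H)$ and
Theorem \ref{thm:main} (1) apply. The function $m$ is continuous on the sector
$q\ge0>\epsilon$. It vanishes for $q=0$, and it tends to $+\infty$ as
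$\epsilon\to0$ with $q>0$ small and fixed.

(2) Put $\omega:=H-qC$ and $t_0:=-p_0q/(\omega^2)$. For small $q$ the point
$(\beta_0+t_0\omega,\omega)$ lies in the neighborhood $U$ of $(\beta_0,H)$, and
the central charge of $v$ at this point is real and positive. For $t$ slightly
less than $t_0$, Theorem \ref{thm:main} (3) therefore applies twice to
$(\beta_0+t\omega,\omega)$: once for $H$, and once for $\pi=\mathrm{id}$ and an
integral multiple of $\omega$. This gives
$\cM_H^{\gamma-\frac12K_X}(v)=\cM_\omega^{\gamma-\frac12K_X}(v)$ with
$\gamma=\beta_0+(t+\nu)\omega$. Now $\gamma\equiv\beta_0\bmod\R\omega$ and
$\gamma\equiv\beta_0+mC\bmod\R H$, where $m=-(t+\nu)q$ is continuous in $t$ and
tends to $+\infty$ as $t\to t_0$.
\end{proof}

Choose $p_0$ with $(\beta_0,C)=0$, and assume that $r$ and $(c_1(v),H)$ are
coprime. For $n\in\Z$ and $|m-n|<\frac12$, the stack in (1) consists of the
torsion free $\mu$-stable objects of $\fC^{-n}$. These are the sheaves
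parameterized by the space $\widehat M^n(v)$ of \cite{NY}. The value
$m=n+\frac12$ is the wall $\theta(\cO_C(-n-1))=0$, and (1) identifies the
semi-stable objects and their $S$-equivalence classes on it. By (2) the chain
ends at a Gieseker moduli space on $X$. So a path from the side $q=0$ of the
sector towards the side $\epsilon=0$ runs through the wall crossing of
\cite{NY}.

\section{Appendix}

For ample classes the behavior of stability under the derived dual is well
known (cf.\ \cite[sect.~5.1]{BMT}, \cite{MYY}). We prove the version needed
above, with the notation of subsection \ref{subsect:key}. Put
$\DD(E):=E^\vee[1]=\mathbf R\mathcal Hom(E,\cO_X)[1]$. Fix a polarization $h$,
put $\cB:=\cB_h$, and let $\theta^*$ and $\cB^*$ be defined with $-\gamma$ in
place of $\gamma$. Then $\theta^*\circ\DD=-\theta$.

\begin{lem}\label{lem:dual}
An object $E$ is $\theta$-semi-stable if and only if $\DD(E)$ is
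$\theta^*$-semi-stable.
\end{lem}

\begin{proof}
Write $N^*$ for the ordinary dual of a sheaf $N$. Let $F\in\cB$, and dualize
the triangle $H^{-1}(F)[1]\to F\to H^0(F)$. Since $H^{-1}(F)$ is torsion free,
$\DD(F)$ has cohomology only in degrees $-1,0,1$. Moreover
$H^{-1}(\DD(F))=H^0(F)^*$, the sheaf $H^1(\DD(F))$ has finite length, and
$H^0(\DD(F))$ modulo torsion is a subsheaf of finite colength of
$H^{-1}(F)^*$. Dualizing a torsion free sheaf and replacing $\gamma$ by
$-\gamma$ changes the signs of its Harder--Narasimhan slopes. Hence
$\tau_{\le0}\DD(F)\in\cB^*$. The same holds with $\cB$ and $\cB^*$ exchanged.

By symmetry and Proposition \ref{prop:fiber}, it suffices to take $E$
semi-stable in $\cB$ and to prove that $\DD(E)$ is semi-stable in $\cB^*$.
Suppose that $H^1(\DD(E))\ne0$. Then there is a non-zero map
$\DD(E)\to k_x[-1]$, and so a non-zero map $k_x\to E$. Let $G$ be its cone.
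Then $H^0(G)$ is a quotient of $H^0(E)$. The sheaf $H^{-1}(G)$ is either
$H^{-1}(E)$ or a non-split extension of $k_x$ by it, so it is torsion free with
the same slopes. Thus $G\in\cB$, which contradicts $\theta(k_x)=1$. Therefore
$\DD(E)\in\cB^*$.

Now let $F\to\DD(E)\to G$ be an exact triangle in $\cB^*$, with dual triangle
$\DD(G)\to E\to\DD(F)$. Put $G':=\tau_{\le0}\DD(G)\in\cB$ and
$W:=H^1(\DD(G))$, and let $F'$ be the cone of $G'\to E$. It has no cohomology
in positive degrees, and the octahedral axiom gives an exact triangle
$W[-1]\to F'\to\DD(F)$. So $H^i(F')=H^i(\DD(F))$ for $i<0$, and $H^0(F')$ is a
subsheaf of finite colength of $H^0(\DD(F))$. Hence $F'\in\cB$, and
\[
\theta^*(F)=-\theta^*(G)=\theta(\DD(G))
=\theta(G')-\operatorname{length}W\le0.\qedhere
\]
\end{proof}

\end{document}
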